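# Exact large deviation function of the asymmetric avalanche process at and above the critical density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain all cumulants of the current in the asymmetric avalanche process on a finite ring. We then prove scaling limits for the whole generating function in the critical window and in the phase of continuous flow, where only two cumulants were known. At the critical point the limit is given by the polylogarithms $\mathrm{Li}_{3/2}$ and $\mathrm{Li}_{1/2}$. Its singularity determines the cutoff of the avalanche size distribution.

## I. Introduction and the model.

In systems with threshold dynamics, such as sandpiles [1], matter is carried by bursts of very different sizes. Near a critical point the largest bursts dominate, and the mean velocity says little about the transport. A fuller description is given by the large deviation function of the current. For the totally asymmetric exclusion process it was found by Derrida and Lebowitz [2], and its scaling form is characteristic of the Kardar–Parisi–Zhang (KPZ) class. We ask what replaces this form when avalanches span the system.

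The question can be posed in the asymmetric avalanche process (ASAP) of Ivashkevich, Povolotsky and Priezzhev [3]. A ring of $N$ sites carries $P$ particles, $2\le P\le N-1$, with density $\rho=P/N$. A configuration is stable if no site has more than one particle. Each particle jumps right at rate $R$ and left at rate $L$, with $R+L=1$. The model of [3] has $L=0$. A site holding $n\ge2$ particles topples at once: it sends $n$ particles to the right with probability $\mu_n$, and $n-1$ otherwise. Topplings continue until the configuration is stable. The integrable probabilities are

$$\mu_1=0,\qquad \mu_n=\mu(1-\mu_{n-1}),\qquad 0<\mu<1. \tag{1}$$

We write $Y_t$ for the total signed displacement of the particles up to time $t$.

The velocity found in [3] diverges at $\rho_c=1/(1+\mu)$. Povolotsky, Priezzhev and Hu derived the Derrida–Lebowitz form for $\rho_c-\rho\gg N^{-1/2}$ [4], and the crossover of the mean current near $\rho_c$ [5]. The closest work is that of Trofimova and Povolotsky [6]. They computed the first two cumulants of $Y_t$ on a finite ring, with their asymptotics below, near and above $\rho_c$. The higher cumulants and the large deviation function near and above $\rho_c$ remained open.

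Here we determine them, together with the exponential cutoff of the avalanche size. We start from the functional equation that Prolhac [7] found for the exclusion process, and prove that it applies to the ASAP. The main work is to control its solution for large $N$, when a pole meets the saddle point, on the whole real domain of the generating function.

## II. The generating function and the main results.

Let $S$ be the displacement caused by one jump and the avalanche that follows it. Weighting each transition by $e^{\gamma S}$ turns the generator into a matrix $M_\gamma$. Let $\gamma_c$ be the supremum of those $\gamma$ for which its entries are finite. Equivalently, in the stationary state,

$$\gamma_c=-\limsup_{m\to\infty}m^{-1}\ln \mathrm{Prob}(S=m).$$

An avalanche that leaves a particle behind at every toppling stops within $P$ topplings, so $\gamma_c>0$. One that never does so continues forever, and each of its topplings has probability bounded below, so $\gamma_c<\infty$.

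The jumps to empty sites make $M_\gamma$ irreducible. Hence, for $\gamma<\gamma_c$,

$$\lambda(\gamma)=\lim_{t\to\infty}t^{-1}\ln\langle e^{\gamma Y_t}\rangle$$

is its simple Perron eigenvalue, and is convex and real analytic. The scaled cumulants are $c_n=\lambda^{(n)}(0)$.

The entries of $M_\gamma$ are rational in $e^\gamma$, and the off-diagonal part has nonnegative expansion coefficients. By Pringsheim's theorem one entry diverges at $\gamma_c$. By irreducibility, $\lambda(\gamma)\to\infty$ as $\gamma\uparrow\gamma_c$, and $\lambda=\infty$ for $\gamma\ge\gamma_c$. The Gärtner–Ellis theorem [8] then gives a large deviation principle for $Y_t/t$, with rate function $I(j)=\sup_\gamma[\gamma j-\lambda(\gamma)]$.

**The finite ring.** Put $q=-\mu$ and

$$F(z)=\frac{(1+z)^N}{z^P},\qquad E(z)=(1-q)\Big(\frac{Rz}{1+qz}-\frac{Lz}{1+z}\Big),\qquad g(z)=\sum_{i\ge0}E(q^iz).$$

The possible poles of $g$ are $-1,\ \mu^{-1},\ -\mu^{-2},\dots$. Define an operator $X$ on Laurent series by $X1=0$ and $Xz^k=q^{|k|}(1-q^{|k|})^{-1}z^k$ for $k\neq0$.

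**Theorem 1.** *The equation*

$$U=-\ln\big(1-BFe^{XU}\big) \tag{2}$$

*has a unique solution $U=BF+B^2(\tfrac12F^2+F\,XF)+\dots$, convergent for small $B$. Near $\gamma=0$ the function $\lambda(\gamma)$ is given by*

$$N\gamma=\oint U\,\frac{dz}{2\pi i z},\qquad \lambda=\oint U g'\,\frac{dz}{2\pi i}, \tag{3}$$

*where the contour is a circle $|z|=r<1/\mu$.*

Eliminating $B$ gives every cumulant. At first order, for $\rho<\rho_c$, the saddle point $z=\rho/(1-\rho)$ gives the velocity $zg'(z)/\rho$. For $L=0$ this is $\rho^{-1}\sum_k k(\mu z)^k/\mu_{k+1}$, the result of [3].

**The critical window.** Set

$$\sigma^2=\rho_c(1-\rho_c),\qquad \kappa=R\rho_c+L(1-\rho_c),\qquad \beta=\sqrt N\,(\rho_c-\rho)/\sigma .$$

We define the crossover function parametrically. Let $C$ increase from $-\infty$ to $1$ and then return towards $0$. For $C>0$ write $C=e^{-u^2/2}$, with $u<0$ on the way up and $u>0$ on the way back. Let $u_+=u$ on the way back and $u_+=0$ otherwise. With $n(y)=C/(e^{y^2/2}-C)$, put

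$$s=\frac1{2\pi}\int_{-\infty}^\infty y^2n(y)\,dy+2u_+=\frac{\mathrm{Li}_{3/2}(C)}{\sqrt{2\pi}}+2u_+ . \tag{4}$$

We show in Section IV that $s$ increases through the whole real line. Its value at $u=\beta$ is

$$s_c(\beta)=\frac{\mathrm{Li}_{3/2}(e^{-\beta^2/2})}{\sqrt{2\pi}}+2\max(\beta,0).$$

For $s<s_c(\beta)$ define

$$G_\beta(s)=\frac1{2\pi}\int_{-\infty}^\infty\frac{y^2n(y)}{y^2+\beta^2}\,dy+
\begin{cases}
2u/(\beta^2-u^2), & 0<u<\beta,\\
|\beta|\,C/(e^{-\beta^2/2}-C), & \beta<0,\\
0, & \text{otherwise.}
\end{cases} \tag{5}$$

**Theorem 2.** *Let $N\to\infty$ with $\beta$ bounded. Uniformly for $s$ bounded below and $s_c(\beta)-s$ bounded below by a positive constant,*

$$\lambda\Big(\frac{s}{\sigma N^{3/2}}\Big)=\frac{\kappa\sqrt N}{\sigma}\Big[G_\beta(s)+O(N^{-1/2})\Big]. \tag{6}$$

*Moreover, for every $n\ge1$,*

$$\sigma N^{3/2}\gamma_c=s_c(\beta)+O(N^{-1/2}),\qquad c_n=\kappa\sigma^{n-1}N^{(3n+1)/2}\Big[G_\beta^{(n)}(0)+O(N^{-1/2})\Big]. \tag{7}$$

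*If $\beta$ converges, then for every $j>0$*

$$\frac{\sigma}{\kappa\sqrt N}\,I(\kappa N^2j)\to G^*_\beta(j)=\sup_{s<s_c(\beta)}[sj-G_\beta(s)]. \tag{8}$$

At the critical point this reads

$$s=\frac{\mathrm{Li}_{3/2}(C)}{\sqrt{2\pi}},\qquad G_0=\frac{\mathrm{Li}_{1/2}(C)}{\sqrt{2\pi}}\quad(C<1),\qquad \gamma_c\sim\frac{\zeta(3/2)}{\sqrt{2\pi}\,\sigma N^{3/2}} .$$

**The continuous flow.** For $\rho>\rho_c$ set

$$\theta=\frac1N\binom NP\rho_c^{\,P}(1-\rho_c)^{N-P},\qquad \nu=\frac{\kappa N(\rho-\rho_c)}{\sigma^2}.$$

**Theorem 3.** *Let $\beta\to-\infty$ at any speed, with $\rho$ bounded away from $1$. There is $c>0$ such that, uniformly for $x$ in compact subsets of $(-\infty,1)$,*

$$\lambda(\theta x)=\nu\Big[\frac{x}{1-x}+O(e^{-c\beta^2})\Big]. \tag{9}$$

*Moreover, $\gamma_c=\theta\,[1+O(e^{-c\beta^2})]$ and $c_n=n!\,\nu\,\theta^{-n}[1+O(e^{-c\beta^2})]$ for every $n\geq 1$. For every $j>0$, $\nu^{-1}I(\nu j/\theta)\to(\sqrt j-1)^2$.*

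Theorems 2 and 3 leave no gap between the window and the supercritical phase. Their proofs use the following principle to pass from small $\gamma$ to the whole domain.

**Lemma 1.** *Let $\hat\gamma(s)$ and $\hat\lambda(s)$ be real analytic on an open interval containing $0$. Suppose $\hat\gamma(0)=0$ and $\lambda(\hat\gamma(s))=\hat\lambda(s)$ near $0$. Then $\hat\gamma<\gamma_c$, and the identity holds on the whole interval. If $\hat\lambda\to+\infty$ at an endpoint where $\hat\gamma$ has a finite limit, this limit is $\gamma_c$.*

*Proof.* By analyticity the identity holds on the component of $\{\hat\gamma<\gamma_c\}$ containing $0$. This component cannot end inside the interval, since there $\lambda(\hat\gamma)$ would diverge while $\hat\lambda$ stays finite. The last claim holds because $\lambda$ is continuous below $\gamma_c$. ∎

## III. Bethe ansatz solution on a finite ring.

We prove Theorem 1 by constructing the Bethe roots from a solution of (2).

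**Solution of (2).** For $0<r_1<r_2$, consider the Banach algebra of Laurent series with norm

$$\|U\|=\sum_k|U_k|\max(r_1^k,r_2^k). \tag{10}$$

Here $\|X\|\le\mu/(1-\mu)$. If $\|BF\|$ is below a constant depending only on $\mu$, the right side of (2) is a contraction on a small ball. Its fixed point is analytic in $B$ and satisfies $\|U\|\le2\|BF\|$. The Taylor coefficients in $B$ are Laurent polynomials determined recursively by (2), so they do not depend on $r_1,r_2$.

**The Bethe roots.** Take $r_1<r<r_2<1$ and a small real $B\ne0$. Define $\gamma=U_0/N$ and

$$Q(z)=z^P\exp\Big(-\sum_{k\ge1}\frac{U_{-k}z^{-k}}{1-q^k}\Big),\qquad V(z)=\exp\Big(-\sum_{k\ge1}\frac{U_kz^k}{1-q^k}\Big). \tag{11}$$

These functions are holomorphic and nonzero for $|z|>r_1$ and $|z|<r_2$ respectively. They satisfy

$$q^PQ(z/q)V(qz)=z^Pe^{-XU},\qquad e^{-N\gamma}Q(z)V(z)=z^Pe^{-XU-U}.$$

Thus (2) is equivalent to a Wronskian relation of the type used in [7, 9]:

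$$q^PQ(z/q)V(qz)-e^{-N\gamma}Q(z)V(z)=B(1+z)^N. \tag{12}$$

Solving (12) for $Q(z)$ and iterating continues $Q$ to all $z\neq0$. For small $B$ it also gives $|Q(z)|\le\vartheta|Q(z/q)|+\mathrm{const}$ on $0<|z|\le r$, with $\vartheta<1$. Hence $Q$ is bounded near $0$, and so it is a monic polynomial $\prod_{j=1}^P(z-z_j)$.

By (11), $Q=z^P+O(B)$. By (12), $Q(0)=-B/(1-q^P)+O(B^2)$. The roots are therefore asymptotic to the $P$-th roots of $B/(1-q^P)$. They are distinct and nonzero, and tend to $0$ with $B$.

Evaluate (12) at $z=z_k$ and at $z=qz_k$, and divide. With $y_k=(1+z_k)/(1+qz_k)$ we obtain the Bethe equations

$$y_k^N\prod_{j\ne k}(qz_k-z_j)=e^{N\gamma}\prod_{j\ne k}(z_k-qz_j). \tag{13}$$

**The eigenvector.** Following the ansatz of [3, 4], put

$$\psi(x_1,\dots,x_P)=\sum_{\pi}\prod_{i<j}\frac{z_{\pi(i)}-qz_{\pi(j)}}{z_{\pi(i)}-z_{\pi(j)}}\prod_iy_{\pi(i)}^{x_i},$$

where $\pi$ runs over permutations. Equations (13) give $\psi(x_2,\dots,x_P,x_1+N)=e^{N\gamma}\psi(x_1,\dots,x_P)$ term by term. So $\Psi=e^{-\gamma\sum x_i}\psi$, restricted to $x_1\le\dots\le x_P\le x_1+N$, is a function of the configuration on the ring, stable or not.

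We have

$$1-(1-\mu)y_2-\mu y_1y_2=\frac{(1-q)(qz_1-z_2)}{(1+qz_1)(1+qz_2)}.$$

Pairing permutations that differ by an adjacent transposition gives

$$\psi(\dots,x,x,\dots)=(1-\mu)\psi(\dots,x,x+1,\dots)+\mu\,\psi(\dots,x+1,x+1,\dots). \tag{14}$$

Take $n$ consecutive coordinates equal to $x$, and let $\psi_k$ be the value of $\psi$ when the last $k$ of them are increased by one. We claim that

$$\psi_0=\mu_n\psi_n+(1-\mu_n)\psi_{n-1}.$$

By induction on $n$, $\psi_0=\mu_{n-1}\psi_{n-1}+(1-\mu_{n-1})\psi_{n-2}$. By (14), $\psi_{n-2}=\mu\psi_n+(1-\mu)\psi_{n-1}$. The claim now follows from (1).

Thus $\Psi$, multiplied by the exponential of $\gamma$ times the accumulated displacement, is a martingale along an avalanche. For $\gamma<\gamma_c$ it is dominated by a multiple of $1+e^{\gamma S}$, so optional stopping applies. The avalanche can therefore be omitted when $M_\gamma$ acts on $\Psi$:

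$$M_\gamma\Psi=\sum_j\big(Ry_j+Ly_j^{-1}-1\big)\Psi=\sum_jE(z_j)\,\Psi .$$

The function $\psi$ is an antisymmetric holomorphic function of the $z_j$ divided by their Vandermonde determinant, so it is holomorphic near $z=0$. Its value there is $\prod_{k=1}^P(1-q^k)/(1-q)\ne0$, by the symmetrization identity [10, Ch. III, (1.4)]. Hence $\Psi\ne0$ for small $B$. Its eigenvalue tends to $0$, which is a simple eigenvalue of $M_0$, and so it equals $\lambda(\gamma)$.

Finally, (11) gives $\sum_jz_j^k=kU_{-k}/(1-q^k)$. If $E=\sum E_kz^k$, then $g=\sum E_kz^k/(1-q^k)$, and (3) follows for $r<1$. By (2), $U$ has a zero of order $N\ge 3$ at $z=-1$. This cancels the pole of $g'$, so any $r<1/\mu$ is allowed. Since $U_0=B\binom NP+O(B^2)$, the parametrization covers a neighbourhood of $\gamma=0$. This proves Theorem 1.

## IV. The Bethe equations in the critical window.

### A. The limiting equation.

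Let $D(w)=1-Ce^{w^2/2}$. Its zeros are familiar as limiting Bethe roots of the exclusion process [11, 12], and the passage around $C=1$ goes back to [2]. The real zeros are $\pm u$, present when $C>0$. All other zeros satisfy $|\mathrm{Im}\,w^2|\ge2\pi$.

Let $\Gamma_d$ be the upward imaginary axis, with the segment $[-i/d,i/d]$ replaced by the three other sides of the rectangle with corners $\pm i/d$ and $-d\pm i/d$. We require $d>0$, and also $d>u$ and $d\ne-u$ when $C>0$. For a function $h$ put

$$\Sigma_s[h]=\chi\,h(u)+\frac1{2\pi i}\int_{\Gamma_d}h(w)\frac{D'(w)}{D(w)}\,dw, \tag{15}$$

where $\chi=1$ if $C>0$ and $u>-d$, and $\chi=0$ otherwise. For $h=1/(\beta-w)$ we also require $d>-\beta$.

By the residue theorem, (15) does not depend on $d$. Keeping $d$ locally fixed shows that it is analytic in $C<1$ and in $u\in\mathbb R$, including $u=0$. On the imaginary axis $D'/D=-iy\,n(y)$. Straightening the contour and collecting residues, we recover (4) and (5):

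$$s=\Sigma_s[w],\qquad G_\beta(s)=\Sigma_s\Big[\frac1{\beta-w}\Big]. \tag{16}$$

For $C<1$ on the way up, $ds/dC>0$ by (4). For $u>0$,

$$\frac{ds}{du}=2-\frac{u}{\sqrt{2\pi}}\,\mathrm{Li}_{1/2}(e^{-u^2/2})\ge1,$$

because $\sum_k k^{-1/2}e^{-ku^2/2}\le\int_0^\infty k^{-1/2}e^{-ku^2/2}dk=\sqrt{2\pi}/u$. By continuity the bound also holds at $u=0$. Since $s\to-\infty$ as $C\to-\infty$, $s$ is an analytic coordinate ranging over $\mathbb R$.

It follows from (15) that $G_\beta(s)$ is jointly analytic for $s<s_c(\beta)$. Near the boundary $u=\beta$ of this domain,

$$G_\beta(s)=\frac1{\beta-u}+\text{an analytic function of }(\beta,u). \tag{17}$$

### B. Reduction to the limiting equation.

Fix a compact interval $J$ that contains $0$, the values of $s$ under consideration and $s_c(\beta)+1$ in its interior. Below, $K$ and $c$ are positive constants independent of $N$.

Put $z=e^\zeta$, $\zeta_c=-\ln\mu$ and $f(\zeta)=\ln(1+e^\zeta)-\rho\zeta$. Then

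$$F=e^{Nf},\qquad f'(\zeta_c)=\rho_c-\rho,\qquad f''(\zeta_c)=\sigma^2.$$

The definition of $g$ gives

$$g=\frac{\kappa/\sigma^2}{\zeta_c-\zeta}+\text{a function holomorphic at }\zeta_c. \tag{18}$$

Let $\Omega$ be the annulus $|\,\ln|z|-\zeta_c|<\zeta_c/3$, and let $H$ be the space of bounded holomorphic functions on $\Omega$ with the supremum norm. On $\Omega$,

$$(XU)(z)=\oint\mathcal K(z/z')\,U(z')\frac{dz'}{2\pi iz'},\qquad \mathcal K(x)=\sum_{k\ge1}\frac{q^k}{1-q^k}(x^k+x^{-k}),$$

and the kernel is bounded on $\Omega\times\Omega$. We take $\varphi=XU$ as the unknown.

Let $\varphi\in H$ with $\|\varphi\|<1$. On a fixed disc around $\zeta_c$, the function $\tilde f=f+\varphi/N$ differs by $O(N^{-1/2})$ from the function $f$ at $\rho=\rho_c$. It therefore has a unique critical point $\zeta_*$ near $\zeta_c$, and

$$\zeta_c-\zeta_*=(\rho_c-\rho)/\sigma^2+O(1/N). \tag{19}$$

Inverting $\tau=\sqrt{2[\tilde f(\zeta)-\tilde f(\zeta_*)]}$ gives a conformal map $\zeta=Z(\tau)$ on a disc $|\tau|<3\epsilon$, with $\epsilon$ independent of $N$ and $\varphi$. This map depends holomorphically on $\varphi$. It equals $Z_0+O(N^{-1/2})$, where $Z_0$ is the map for $\rho=\rho_c$ and $\varphi=0$, and $Z_0'(0)=1/\sigma$.

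Choose $B=Ce^{-N\tilde f(\zeta_*)}$. Then, exactly,

$$1-BFe^\varphi=D(w)\qquad\text{at }\zeta=Z(w/\sqrt N). \tag{20}$$

We close the arc $Z([-i\epsilon,i\epsilon])$ by a path $\Gamma'$. It consists of short segments to the points $Z_0(\pm i\epsilon)$ and of the arc of constant $|z|$ that joins them through the negative axis. On such an arc $|F|$ decreases with $|\arg z|$. Hence $|BFe^\varphi|\le Ke^{-cN}$ on $\Gamma'$, for bounded $C$.

For $p\in H$ let $\hat p(\tau)=\int_0^\tau p(e^{Z})Z'\,d\tau'$. Put $U=-\ln(1-BFe^\varphi)$ and take $C$ small. Integration by parts along the central arc gives

$$\oint Up\,\frac{dz}{2\pi iz}=\Sigma^N_s\big[\hat p(w/\sqrt N)\big]+\frac{[U\hat p]_{\tau=-i\epsilon}^{\tau=i\epsilon}}{2\pi i}+\int_{\Gamma'}Up\,\frac{dz}{2\pi iz}. \tag{21}$$

Here $\Sigma_s^N$ is (15) with the contour cut off at $\pm i\epsilon\sqrt N$.

Denote the right side of (21) by $\ell_{s,\varphi}[p]$. For large $N$ it is defined and holomorphic for $\|\varphi\|<1$ and for $s$ in a complex neighbourhood of $J$ that does not depend on $N$. To see this, cover $J$ by finitely many small discs, on each of which $d$ is fixed and $|D'/D|\le Ke^{-|w|^2/4}$ on $\Gamma_d$. The last two terms of (21) are exponentially small, and $|\hat p(w/\sqrt N)|\le K\|p\|\,|w|/\sqrt N$. Therefore

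$$|\ell_{s,\varphi}[p]|\le KN^{-1/2}\|p\|. \tag{22}$$

Define $\Phi_s(\varphi)(z)=\ell_{s,\varphi}[\mathcal K(z/\cdot)]$. By (22), $\Phi_s$ maps the unit ball of $H$ holomorphically into a ball of radius $KN^{-1/2}$. By Cauchy's estimate it is a contraction on the ball of radius $1/2$ for large $N$.

The fixed point $\varphi_s$ is holomorphic in $s$. For real $s$ it is real on the positive axis, since the iteration preserves this property. Also $\varphi_0=0$. So for each $N$ and all sufficiently small $s$, the function $U$ is small and satisfies $\varphi_s=XU$. It is then the solution of (2) used in Theorem 1.

### C. The eigenvalue.

From now on $\varphi=\varphi_s$. The first formula in (3) continues analytically to $\hat\gamma(s)=\ell_{s,\varphi}[1]/N$. For $p=1$ we have $\hat p(\tau)=\tau/\sigma+O(N^{-1/2}|\tau|+|\tau|^2)$. By (16),

$$\sigma N^{3/2}\hat\gamma(s)=s+O(N^{-1/2}). \tag{23}$$

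For the second formula in (3), let $\tau_c=Z^{-1}(\zeta_c)$ and $b=\sqrt N\tau_c$. By (18),

$$g(e^{Z(\tau)})=\frac{a}{\tau_c-\tau}+\mathrm{const}+g_1(\tau),\qquad a=\frac{\kappa}{\sigma^2Z'(\tau_c)}.$$

Here $g_1(0)=0$, and $g_1$ is holomorphic and uniformly bounded for $|\tau|\le2\epsilon$. Both $a$ and $b$ are holomorphic in $s$, and by (19)

$$a=\kappa/\sigma+O(N^{-1/2}),\qquad b=\beta+O(N^{-1/2}). \tag{24}$$

For small $s$, take the central part of the contour to be the image of $\Gamma_d$ with $d>-b$. This keeps the pole $1/\mu$ outside, as (3) requires. Integrating by parts as in (21) gives $\lambda(\hat\gamma(s))=\hat\lambda(s)$, where

$$\hat\lambda(s)=a\sqrt N\,G_b(s)+\Sigma_s^N\big[g_1(w/\sqrt N)\big]+\mathcal E(s). \tag{25}$$

The remainder $\mathcal E$ collects the endpoint terms, the integral over $\Gamma'$ and the tails $|w|>\epsilon\sqrt N$ of the integral defining $G_b$. It is holomorphic near all of $J$ and exponentially small. The middle term is also holomorphic there, and is $O(N^{-1/2})$.

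Let $s_*$ be the first positive solution of $s=s_c(b(s))$. By (24) it exists and equals $s_c(\beta)+O(N^{-1/2})$. The function (25) is real analytic on the part of $J$ below $s_*$, and by (17) it tends to $+\infty$ at $s_*$. Lemma 1 now gives $\lambda(\hat\gamma(s))=\hat\lambda(s)$ there, and $\gamma_c=\hat\gamma(s_*)$.

Together with (23) and (24), this proves (6) and the first part of (7). The estimates also hold in a fixed complex disc around $s=0$. Inverting (23) there and applying Cauchy's formula gives the second part of (7).

As $C\to-\infty$, the function $-n(y)$ approaches the indicator of $|y|<y_0=\sqrt{2\ln|C|}$. Hence $s\sim-y_0^3/3\pi$ and $G_\beta\sim-y_0/\pi$, that is,

$$G_\beta(s)\sim-(3|s|/\pi^2)^{1/3}\qquad(s\to-\infty). \tag{26}$$

By (17) and (26), for $j>0$ the function $sj-G_\beta(s)$ tends to $-\infty$ at both ends of its domain. The corresponding functions for finite $N$ are concave and converge locally uniformly, so their suprema converge. This gives (8) and completes the proof of Theorem 2.

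### D. Cumulants and tails.

For small $C$, integrate (16) by parts and expand $\ln D$. In each term move the contour to a vertical line to the left of $\beta$, and use $(\beta-w)^{-2}=\int_0^\infty xe^{-x(\beta-w)}dx$. The Gaussian integrals give

$$G_\beta=\frac1{\sqrt{2\pi}}\sum_{k\ge1}\frac{C^k}{\sqrt k}\,\mathcal F(\sqrt k\,\beta),\qquad \mathcal F(\beta)=\int_0^\infty xe^{-\beta x-x^2/2}dx .$$

Eliminating $C$ by means of (4), we find

$$G_\beta'(0)=\mathcal F(\beta),\qquad G_\beta''(0)=\sqrt\pi\,\big[2\mathcal F(\sqrt2\beta)-\mathcal F(\beta)\big],$$

$$G_\beta'''(0)=\pi\Big[4\sqrt3\,\mathcal F(\sqrt3\beta)-6\,\mathcal F(\sqrt2\beta)+\Big(3-\frac4{\sqrt3}\Big)\mathcal F(\beta)\Big].$$

The crossovers of the first two cumulants are due to [5, 6].

By (17) and (26), the rate function has the tails

$$G^*_\beta(j)\sim\frac{2}{3\pi\sqrt j}\quad(j\to0),\qquad G^*_\beta(j)\sim s_c(\beta)\,j\quad(j\to\infty).$$

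For $\beta\to+\infty$ at fixed $s$, expanding (5) gives

$$G_\beta(s)=\frac s{\beta^2}-\frac1{\beta^4}\Big[\frac{3\,\mathrm{Li}_{5/2}(C)}{\sqrt{2\pi}}-2u_+^3\Big]+O(\beta^{-6}).$$

The first term has the quadratic divergence found in [3]. The second is the Derrida–Lebowitz function, with the fourth power found in [4]. Both are thus limits of $G_\beta$.

## V. The Bethe equations in the phase of continuous flow.

We now prove Theorem 3. Put

$$\delta=\rho-\rho_c,\qquad z_\rho=\frac{\rho}{1-\rho},\qquad \eta=\min(1,\zeta_c/3),\qquad r=e^{\zeta_c+\eta\delta}.$$

Since $f'(\zeta_c)=-\delta$ and $f''\le1/4$ on the real axis, we have $f'\le-3\delta/4$ on $[\zeta_c,\ln r]$. Hence $1/\mu<r<z_\rho$, and

$$F(z_\rho)\le F(r)\le\omega F(1/\mu),\qquad \omega=e^{-3\eta N\delta^2/4}=e^{-c\beta^2}.$$

Let $B=x/F(1/\mu)$, with $x$ in a fixed complex disc, and use the norm (10) with radii $r$ and $z_\rho$. The coefficients of $F$ are positive, so $\|BF\|\le2|x|\omega$. For large $|\beta|$, equation (2) therefore has a solution analytic in $x$, with $\|U\|=O(\omega)$.

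Because of the factors $q^{|k|}$ in $X$, the function $\varphi=XU$ is holomorphic and $O(\omega)$ in the larger annulus $\mu r<|z|<z_\rho/\mu$. This annulus contains $\Omega$. In particular, $\varphi$ and $\partial_\zeta\varphi$ are $O(\omega)$ at $\zeta_c$.

On the circle $|z|=z_\rho$ we have $U=BF\,[1+O(\omega)]$. We also have $|F(z_\rho e^{i\alpha})|\le F(z_\rho)e^{-cN\alpha^2}$ for $|\alpha|\le\pi$. By Stirling's formula, the mean of $|F|$ on this circle is $O\big(\binom NP\big)$. Since $F(1/\mu)=\rho_c^{-P}(1-\rho_c)^{P-N}$, the first formula in (3) gives

$$\hat\gamma(x)=\frac BN\binom NP[1+O(\omega)]=\theta x\,[1+O(\omega)]. \tag{27}$$

In the second formula, for small $x$, move the contour out to $|z|=r<\mu^{-2}$. Only the pole $1/\mu$ is crossed. By (18), the residue there is $\kappa\sigma^{-2}\partial_\zeta U(\zeta_c)$. Computing it from (2), we obtain

$$\hat\lambda(x)=\frac\kappa{\sigma^2}\big[N\delta-\partial_\zeta\varphi(\zeta_c)\big]\frac{\xi}{1-\xi}+\oint_{|z|=r}Ug'\,\frac{dz}{2\pi i},\qquad \xi=xe^{\varphi(\zeta_c)}. \tag{28}$$

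The last integral is analytic in the whole disc. Since $\oint_{|z|=r}|g'|\,|dz|=O(1/\delta)$, it is $O(\omega/\delta)=O(\nu\omega/\beta^2)$.

Thus $\hat\lambda$ is real analytic up to the first positive $x$ at which $\xi=1$, where it tends to $+\infty$. This point is $1+O(\omega)$. Lemma 1, with (27) and (28), gives (9) and the formula for $\gamma_c$. Cauchy's formula gives the cumulants. The rate function follows by concavity as before, since $\sup_{x<1}[xj-x/(1-x)]=(\sqrt j-1)^2$. This proves Theorem 3.

The limit (9) is the generating function of a compound Poisson process with rate $\nu$ and exponential jumps of mean $1/\theta$. Its first cumulant $\nu/\theta$ agrees with the supercritical current of [6].

In the critical window, the same roles are played by the rate $N^{1/2}$ and the size $N^{3/2}$. The crossover function $G_\beta$ does not depend on $\mu$, $R$ or $L$. This suggests that it also holds for non-integrable probabilities $\mu_n$ that converge quickly to a limit. Our proof relies on (1), and that extension remains open.

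## References

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] B. Derrida and J. L. Lebowitz, Phys. Rev. Lett. **80**, 209 (1998).

[3] E. V. Ivashkevich, A. M. Povolotsky and V. B. Priezzhev, *Exact velocity of dispersive flow in the asymmetric avalanche process*, cond-mat/0012507. See also V. B. Priezzhev, E. V. Ivashkevich, A. M. Povolotsky and C.-K. Hu, Phys. Rev. Lett. **87**, 084301 (2001).

[4] A. M. Povolotsky, V. B. Priezzhev and C.-K. Hu, *The asymmetric avalanche process*, cond-mat/0208173.

[5] A. M. Povolotsky, V. B. Priezzhev and C.-K. Hu, *Transition from KPZ to tilted interface critical behavior in a solvable asymmetric avalanche model*, cond-mat/0305052.

[6] A. A. Trofimova and A. M. Povolotsky, *Crossover scaling functions in the asymmetric avalanche process*, arXiv:2109.06318.

[7] S. Prolhac, *Tree structures for the current fluctuations in the exclusion process*, arXiv:0911.3618.

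[8] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorem 2.3.6.

[9] G. P. Pronko and Yu. G. Stroganov, J. Phys. A **32**, 2333 (1999).

[10] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995).

[11] S. Prolhac, *Current fluctuations and large deviations for periodic TASEP on the relaxation scale*, arXiv:1509.01233.

[12] J. Baik and Z. Liu, *Periodic TASEP with general initial conditions*, arXiv:1912.10143.
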